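# Duality and Breuil's lattice conjecture in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Le, Le Hung, Levin and Morra that the completed cohomology of a definite unitary group in three variables induces on a generic tame type a lattice determined by the Galois representation above $p$. The proof uses no information about extensions between Serre weights or about the submodule structure of reductions of lattices. Their place is taken by Grothendieck duality and a formula for the canonical class of the potentially crystalline deformation ring.

## 1. Introduction

Hecke eigenspaces in completed cohomology should realize a $p$-adic local Langlands correspondence, and should therefore be determined by local Galois representations. Beyond $\mathrm{GL}_2(\mathbb Q_p)$ this remains largely open. Breuil [Bre14] isolated a more accessible consequence: the integral structure that the eigenspace induces on a tame type should be local. Emerton, Gee and Savitt [EGS15] proved this for Shimura curves (see [Cha25] for higher weights), and Le, Le Hung, Levin and Morra [LLLM20] proved it for $U(3)$. This paper reproves the latter result.

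### 1.1. The lattice conjecture

Let $p>3$. Let $F/F^+$ be a CM extension, unramified at all finite places, with $F^+\neq\mathbb Q$. Suppose that $p$ is unramified in $F^+$ and that each $v\mid p$ splits in $F$, and choose $\tilde v\mid v$. Let $r:G_F\to \mathrm{GL}_3(\mathcal O)$ be attached to a Hecke eigensystem $\lambda$ on a definite unitary group that is quasi-split at all finite places. We assume that $\bar r$ satisfies the Taylor–Wiles conditions [LLLM18, Definition 7.3] and ramifies only at split places, and that $r$ is minimally ramified away from $p$. Let $\widetilde H$ be integral completed cohomology with minimal level and coefficients away from $p$, denoted $\widetilde S(U^p,W)$ in [LLLM20, §5.3].

Write $\rho=(r|_{G_{F_{\tilde v}}})_{v\mid p}$, a collection of representations over $\mathcal O$. Suppose that $\rho$ is potentially crystalline with Hodge–Tate weights $(2,1,0)$ and tame inertial type $\tau$. The corresponding Deligne–Lusztig representation $\sigma(\tau)$ occurs once in $\widetilde H[\lambda][1/p]$.

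**Theorem 1.1.1** (cf. Theorem 5.1.1). *Suppose that $\bar\rho$ is semisimple and $10$-generic and that $\tau$ is $6$-generic. Then the homothety class of*
$$\sigma(\tau)^0=\sigma(\tau)\cap\widetilde H[\lambda]$$
*is determined by $\rho$.*

This is the main theorem of [LLLM20], stated there as Theorem 5.3.5 for $13$-generic $\tau$.

As in [EGS15], patching attaches to each lattice $L\subset\sigma(\tau)$ a reflexive module $M(L)$ over a power series ring $R$ over the local deformation ring. Changing $L$ twists $M(L)$ by a divisor in the special fibre. The difficulty is to identify any one of these modules.

In [LLLM20], which extends the special case [Le18], this is done by proving that a suitable $M(L)$ is cyclic. That proof has three parts:

- the submodule structure of reductions of lattices, obtained from Weyl modules and a global argument (§4 there);
- a matching of explicit prime ideals with Serre weights, and identities among these ideals (§3.6);
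- an induction that glues patched modules of subquotients (§5.1).

The extension to nonsemisimple $\bar\rho$ in [LLLM24] builds on the same method. We need none of the three parts.

### 1.2. The canonical class

Let $C_\kappa$ be the components of the special fibre of $R$, and let $d$ be the distance in their dual graph.

**Theorem 1.2.1** (Theorem 2.1.1). *There is a component $C_o$ such that $\Delta=\sum_\kappa d(o,\kappa)C_\kappa$ is a canonical divisor of $R$.*

We use this as follows. Because every matrix is conjugate to its transpose, the lattices in $\sigma(\tau)$ are described by a set of integer valued functions that is stable under negation. This symmetry shows that any *height function* $\phi$ on the dual graph comes from a lattice locally, outside codimension four. A local cohomology argument then shows that the corresponding twist $M_\phi$ of $M(L)$ is Cohen–Macaulay, whether or not $\phi$ comes from a lattice globally. For $\phi=\pm d(o,\cdot)$ the two twists differ by $\Delta$, and duality gives the following.

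**Theorem 1.2.2** (Theorem 4.3.1). *The module $M_{d(o,\cdot)}$ is free over $R$.*

### 1.3. Relation to earlier work

The arithmetic results that we quote are listed as (K1)–(K3), (W1)–(W2) and (P1)–(P3). They are also inputs to [LLLM20]. No statement of [LLLM20] or [LLLM24] is invoked.

Several ideas are borrowed. The description of $M(L)$ by divisors is from [LLLM20, §5.2], where it is attributed to Emerton. The normality of $R$ and the smoothness of the $C_\kappa$ were first proved in [LLLM18, LLLM20], by a different method. Section 3 shortens the counting argument of [LLLM18, §7] and [LLLM20, §3.5], and it uses the triangle notation of [LLLM20, §2]. The first assertion of Lemma 4.2.1 is a form of [LLLM20, Proposition 4.3.7]. The description of lattices by integer functions is classical [Ple83].

Manning [Man21, Man24] introduced the use of the canonical class to identify a patched module. His method needs a global self-duality of that module and a computation of the class group, and ours needs neither.

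We do not reprove the submodule structure theorem or the mod $p$ multiplicity one theorem of [LLLM20].

### 1.4. Notation

Let $E/\mathbb Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O$ and residue field $\mathbb F$. Put $\mathcal O_0=W(\mathbb F)$ and $E_0=\mathcal O_0[1/p]$. Let $\mathcal S$ be the set of places $\tilde v$, let $\mathcal J$ be the set of embeddings of their residue fields $k_{\tilde v}$ into $\mathbb F$, and put $f=\#\mathcal J$ and $\mathrm G=\prod\mathrm{GL}_3(k_{\tilde v})$.

Tame types are written $\tau(s,\nu)$ with $s\in S_3^{\mathcal J}$ and $\nu\in(\mathbb Z^3)^{\mathcal J}$, as in [LLL19, §2.2]. A type, or a semisimple $\bar\rho$, is *$m$-generic* if it has such a presentation with $m<\nu_{j,i}-\nu_{j,k}<p-m$ for all $j$ and all $i<k$.

Let $R^\tau$ be the completed tensor product, over $\mathcal O_0$, of the framed potentially crystalline deformation rings of $\bar\rho$ of weight $(2,1,0)$ and type $\tau$. If it is nonzero, it is reduced and $\mathcal O_0$-flat of relative dimension $9\#\mathcal S+3f$, with regular generic fibre [Kis08].

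We abbreviate maximal Cohen–Macaulay to MCM. If $N$ is a reflexive module over a normal domain $R$ and $D$ is a Weil divisor, $N(D)$ is the reflexive hull of $N\otimes R(D)$.

## 2. Potentially crystalline deformation rings

In this section we compute the canonical class. After recalling the theory of Breuil–Kisin modules in §2.1, we find determinantal equations for the two most singular shapes in §2.2. The embeddings are assembled in §2.3.

### 2.1. Statement and background

Let $\bar\rho$ be semisimple, let $\tau=\tau(s,\nu)$ be $6$-generic, and suppose that $R^\tau\ne0$. Let $R$ be a power series ring over $R^\tau$ in $n\ge 3f$ variables, with maximal ideal $\mathfrak m$. Put $X=\operatorname{Spec}R$, and let $C_\kappa$ ($\kappa\in\Gamma$) be the components of the special fibre $\overline X$. Make $\Gamma$ a graph by joining two components when they meet in codimension one in $\overline X$, and let $d$ be its distance function.

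**Theorem 2.1.1.**

1. *The ring $R$ is a Cohen–Macaulay domain, regular in codimension two. The scheme $\overline X$ is reduced and each $C_\kappa$ is regular.*
2. *The graph $\Gamma$ is connected, and $C_\kappa\cap C_{\kappa'}$ has codimension at least $d(\kappa,\kappa')$ in $\overline X$.*
3. *There is $o\in\Gamma$, independent of $n$, such that $\omega_R\cong R(\Delta)$ with $\Delta=\sum_\kappa d(o,\kappa)C_\kappa$.*
4. *If all the lengths $\ell_j$ defined below are at least $2$, then $\#\Gamma=\prod_j2^{4-\ell_j}$.*

Put $t=v+p$, and let $\mathcal I$ be the group of invertible power series matrices in $v$ that are upper triangular modulo $v$. We use three facts. The first is in [LLLM18, §§4–6] and [LLL19, §3.2]; see also [LLLM23, §§5, 7].

**(K1)** The ring $R$ carries a Breuil–Kisin module with Frobenius matrices $A_j\in M_3(R[[v]])$, $j\in\mathcal J$. These are upper triangular modulo $v$, and $t^2A_j^{-1}\in M_3(R[[v]])$. At each closed point of the generic fibre, the elementary divisors of $A_j$ at $t$ are $1,t,t^2$.

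Modulo $\mathfrak m$ we have $A_j\in\mathcal I\tilde w_j$ for a $(2,1,0)$-admissible element $\tilde w_j$, the *shape*, of length $\ell_j\le4$. Say that elements of $\mathfrak m$ are *coordinates at $j$* if $A_j\in\mathcal I\tilde w_j$ modulo these elements and $p$. Given coordinates at every $j$, the ideal $\mathfrak m$ is generated by them, by $p$, and by $9\#\mathcal S+n$ further elements.

**(K2)** If $\ell_j\ge2$, there are $7-\ell_j$ coordinates at $j$, among which are $4-\ell_j$ disjoint pairs satisfying $xy=p$. This is the elimination in [LLLM18, §5.3, §6, Table 7], which treats one matrix $A_j$ at a time.

**(K3)** At a closed point of the generic fibre, Kisin's connection is given by matrices $N_j$ of meromorphic functions on the open unit disc. They are holomorphic and upper triangular at $v=0$, they have at most a simple pole at $t=0$, and
$$N_j=-(vA_j'+A_jB_j)A_j^{-1},\qquad B_j=\mathrm{Ad}(s_j^{-1}v^{\nu_j})\big(\nu_j-pN_{j-1}(v^p)\big).\tag{2.1}$$
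Here vectors are viewed as diagonal matrices. Equation (2.1) is the relation $\nabla\phi=p\phi\nabla$ in a basis where Frobenius has matrices $A_js_j^{-1}v^{\nu_j}$. See [Kis06] and [LLLM18, §5]; our indexing is that of [LLLM23, §§5.4, 7.1].

The following estimate is essentially that of [LLLM18, §5].

**Lemma 2.1.2.** *There are $\mathbf a_j\in\mathbb Z_p^3$ with $\mathbf a_j\equiv s_j^{-1}(\nu_j)\bmod p$, and matrices $\mathbf b_j\in\mathbf a_j+p^5M_3(R)$ that specialize to $B_j(-p)$ at every closed point of the generic fibre.*

*Proof.* Setting $v=0$ in (2.1) shows that $B_j(0)$ is a diagonal matrix $\mathbf a_j$ and that $\mathbf a_j=s_j^{-1}(\nu_j+p\mathbf a_{j-1})$. This determines $\mathbf a_j\in\mathbb Z_p^3$.

Apart from the constant diagonal terms, a term of degree $k$ in $N_{j-1}$ contributes to $B_j$ in a degree $k'=pk+\nu_{j,i}-\nu_{j,l}$, and genericity gives $k'\ge k+6$. So the solution of (2.1) is the $v$-adic limit of the iteration that starts at $B_j=\mathbf a_j$. We run this iteration over $R[1/p]$.

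The matrix $p^2A_j^{-1}$ has entries in $R[[v/p]]$. If $B_{j-1}$ also does, the coefficient of $v^k$ in $N_{j-1}$ lies in $p^{-2-k}M_3(R)$. Its contribution to $B_j$ then lies in $p^{k'-k-1}(v/p)^{k'}M_3(R)$. Hence $B_j-\mathbf a_j$ has entries in $p^5R[[v/p]]$ at every stage, and the limit converges on a disc containing $v=-p$. ∎

### 2.2. Shapes of length at most one

Fix $j$ with $\ell_j\le1$ and drop it from the notation. Let $\Pi$ be the standard element normalizing $\mathcal I$ with $\Pi^3=v$, or its inverse. Conjugation by $\Pi$ permutes the three shapes of length one and replaces $B$ by $\Pi B\Pi^{-1}+v\Pi'\Pi^{-1}$. This costs one power of $p$ in Lemma 2.1.2, permutes the entries of $\mathbf a$, and changes one of them by $\pm1$. We may therefore assume that

- $\tilde w=v$ or $\tilde w=(12)v$;
- $\mathbf b\equiv\mathbf a\bmod p^2$;
- no two entries of $\mathbf a$ differ by $0$ or $\pm1$ modulo $p$.

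By Weierstrass preparation, $A=g\cdot(t+Z)$ with $g\in\mathrm{GL}_3(R[[v]])$ and $Z\in M_3(\mathfrak m)$. By (K1), $Z$ is nilpotent of rank one at each closed point of the generic fibre. Thus $Z^2$, the trace of $Z$ and its $2\times2$ minors vanish in $R$. In particular $(t+Z)^{-1}=t^{-2}(t-Z)$.

The vanishing of the double pole of $N$ now reads $Z\mathbf bZ=pZ$. Since $Z\mathbf bZ=\operatorname{tr}(Z\mathbf b)Z$, we get $\operatorname{tr}(Z\mathbf b)=p$. After dividing by a unit in $1+pR$, this becomes
$$p=a_1Z_{11}+a_2Z_{22}+a_3Z_{33},\qquad a_i\in\mathbf a_i+pR.$$

On the free rank two module $\{u_1+u_2+u_3=0\}$ define linear forms
$$h_3=\textstyle\sum a_iu_i,\qquad h_1=h_3+u_1,\qquad h_2=h_3-u_3 .$$
By the condition on $\mathbf a$, any two of the six forms $u_i,h_i$ are a basis of the module of linear forms. In identities in $R$ we evaluate these forms at $u_i=Z_{ii}$, so that $h_3=p$.

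Let $\xi$ be the first column of $g(0)^{-1}$ and let $\zeta$ be the last row of $g(0)$, so that $\zeta\xi=0$. Since $g(0)(p+Z)$ is upper triangular, over $R[1/p]$ we have
$$[\xi]=[h_1:Z_{21}:Z_{31}],\qquad[\zeta]=[-Z_{31}:-Z_{32}:h_2].$$
The coset $\mathcal IA$ is determined by $Z$, $[\xi]$ and $[\zeta]$. So elements of $\mathfrak m$ are coordinates as soon as, modulo them and $p$, the matrix $Z$ vanishes and $[\xi],[\zeta]$ take their residual values.

**The shape $v$.** Here $\xi_1$ and $\zeta_3$ are units and the other entries of $\xi,\zeta$ lie in $\mathfrak m$. Hence $\mathfrak m$ contains
$$x_1=\frac{Z_{32}}{h_2},\quad x_2=Z_{13},\quad x_3=\frac{Z_{21}}{h_1},\quad y_1=Z_{23},\quad y_2=\frac{Z_{31}}{h_1},\quad y_3=Z_{12}+x_1x_2 .$$
For $\{i,k,l\}=\{1,2,3\}$, the vanishing of the minors of $Z$ gives
$$h_1h_2\,x_1x_2x_3=u_1u_2u_3,\qquad h_1h_2\,x_iy_i=h_iu_ku_l .$$
The four right-hand sides are a basis of the cubic forms, as one sees by evaluating at the zeros of the $u_i$. Expanding $h_1h_2u_i$ in this basis shows that $Z_{ii}\in(x_1,x_2,x_3)$. It follows that the six elements are coordinates.

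Write $h_1h_2h_3=c_0u_1u_2u_3+\sum c_ih_iu_ku_l$. Using the minors again, we obtain
$$y_iu_i=x_kx_lh_i\quad(i=1,2,3),\qquad p=c_0x_1x_2x_3+\textstyle\sum c_ix_iy_i.\tag{I}$$

**The shape $(12)v$.** Here the units are $\xi_2$ and $\zeta_3$. Hence $\mathfrak m$ contains
$$z=Z_{21},\quad q=\frac{h_1}{z},\quad x_1=\frac{Z_{31}}{h_2},\quad x_2=Z_{23},\quad y_1=\frac{Z_{31}}z,\quad y_2=qx_2-Z_{13}.$$
The minors give $u_3=x_2y_1$ and $zy_2=x_2h_3$. Further,
$$zZ_{12}=u_1u_2\in(h_1,\,h_3u_3)=z\cdot(q,\,y_1y_2).$$
The diagonal entries of $Z$ lie in $(h_1,h_3)\subset(z,p)$, and $Z_{31},Z_{32}\in(h_2)$. So these six elements are coordinates.

Adjoin a linear form $h_0$ subject to $h_1=qh_0$, and give it the value $z$. The linear forms again make up a free module of rank two, with basis $h_0$ and any one of $u_3,h_2,h_3$. Writing $h_3=c_1u_3+c_2h_1$, we obtain
$$y_1h_0=x_1h_2,\quad y_2h_0=x_2h_3,\quad zu_3=x_1x_2h_2,\qquad p=c_1x_2y_1+c_2zq.\tag{II}$$

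In both cases, the first three equations say that three linear forms on a rank two module have a common zero. This zero is nontrivial at every point of the generic fibre, because $h_3=p$. Hence the maximal minors of their $3\times2$ coefficient matrix $\Phi$ vanish in $R$.

We call these three minors, together with the equation for $p$, a *block*, and we now regard a block as a system of equations in six variables. Where $\Phi\ne0$, its kernel is a point of $\mathbb P^1$ at which the forms can be evaluated. There the module $\omega_j$ of linear forms modulo the rows of $\Phi$ is invertible.

**Block (I).** The matrix $\Phi$ vanishes only on the three $x$-axes of the special fibre, and we work away from them. Where $u_1u_2u_3\ne0$, we solve for the $y_i$. The block becomes the equation
$$p=x_1x_2x_3\,\frac{h_1h_2h_3}{u_1u_2u_3}$$
on $\mathbb A^3\times\mathbb P^1$, and at most one $x_i$ and one $h_i$ vanish at any point. Near $u_1=0$ it becomes
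$$y_1u_1=x_2x_3h_1,\qquad p=x_1y_1\,\frac{h_2h_3}{u_2u_3},$$
whose special fibre is smooth away from the axes. The same holds near $u_2=0$ and $u_3=0$.

So the special fibre has six components, each an affine three-space. They are $D_i=\{x_i=y_k=y_l=0\}$ and the closures $H_m$ of the loci $h_m=0$. On $H_m$, each $y_i$ is a constant multiple of $x_kx_l$. The dual graph joins every $D_i$ to every $H_m$ and has no other edges.

As a section of $\omega_j$, the form $h_m$ has divisor $H_m$. So the rational section $\theta_j=p\,h_1h_2/h_3$ of $\omega_j$ satisfies
$$\operatorname{div}\theta_j=D_1+D_2+D_3+2H_1+2H_2.\tag{2.2}$$

**Block (II).** The matrix $\Phi$ vanishes only on the $q$-axis of the special fibre, and we work away from it. Put $z'=z+x_1x_2$. In the chart $h_0=1$ we solve for $y_1,y_2,q$ in terms of $x_1,x_2,z,h_2,h_3$. The block becomes
$$p=zh_3=z'h_2 .$$
If $(x_1,x_2)\ne0$, then $z,z',h_2,h_3$ are independent coordinates. Otherwise $z$ and $z'$ are units. Near $h_0=0$, the forms $u_3,h_2,h_3$ are invertible and we solve for $x_1,x_2,z$. The block becomes
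$$p=y_1y_2\,h_0/u_3,\qquad (y_1,y_2)\ne0 .$$

The components are therefore the following affine three-spaces, where $c,c'$ are nonzero constants:
$$\begin{aligned}
D_1&=\{z=x_1=y_1=0\},& H_1&=\{z=x_1=x_2=0\},\\
D_2&=\{z=x_2=y_2=0\},& H_2&=\{z=y_1=0,\ y_2=cqx_2\},\\
D_3&=\{q=y_1=y_2=0\},& H_3&=\{z'=y_2=0,\ y_1=c'qx_1\}.
\end{aligned}$$
The dual graph is that of (I) without the edge $D_3H_1$. These two components meet only at the origin, and they are the only pair at distance three.

The sections $h_0,h_2,h_3$ of $\omega_j$ have divisors $H_1$, $H_2+D_3$ and $H_3+D_3$. Hence (2.2) holds for $\theta_j=p\,h_0h_2/h_3$.

In both blocks, the coefficient of a component in (2.2) is its distance from $H_3$.

### 2.3. Proof of Theorem 2.1.1

Let $S$ be the power series ring over $\mathcal O_0$ on the coordinates chosen above and the further generators in (K1). Lift the $a_i$ to elements of $S$ that are constant modulo $p$. Let $R'$ be the quotient of $S$ by the blocks and by the equations $xy=p$ of (K2). Then $R'$ surjects onto $R$.

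Modulo $p$, these systems of equations have constant coefficients and involve disjoint variables. So $R'/p$ is a completed tensor product, of the same dimension as $R/p$.

The four equations of a block cut out codimension three modulo $p$. Its minors therefore cut out codimension two and are resolved by the Hilbert–Burch complex [BH, §1.4], and its last equation is a nonzerodivisor. Tensor these complexes with the Koszul complex on all the remaining equations. The result is acyclic modulo $p$, hence acyclic. Thus $R'$ is $\mathcal O_0$-flat and Cohen–Macaulay, and dualizing the complex gives
$$\omega_{R'}\cong\bigotimes_{\ell_j\le1}\omega_j .$$

By the local equations, $R'/p$ is generically reduced, hence reduced, and its components are regular. At a point of codimension one in the special fibre, either that fibre is regular, or the maximal ideal is generated by two elements whose product is $p$ up to a unit. So $R'$ is regular at all primes of height at most two that contain $p$.

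A divisor in the singular locus would contain such a prime. Hence $R'$ is normal, so it is a domain, and $R'=R$ by dimension. Since $R[1/p]$ is regular, this proves (1).

The graph $\Gamma$ is the product of the graphs of the blocks and of one edge for each equation $xy=p$. Distances and codimensions add over the factors, so (2) and (4) follow from §2.2.

Finally, let $o$ be given by $H_3$ in each block and by $x=0$ in each equation $xy=p$. The product of all the $\theta_j$ and all these $y$ is a rational section of $\omega_R$. By (2.2) its divisor is $\Delta$, which proves (3). ∎

## 3. Serre weights and components

In this section we show that patching attaches a Serre weight to each component $C_\kappa$, independently of global choices. We do not need to know which weight it is. From now on, $\bar\rho$ is semisimple and $10$-generic.

### 3.1. Patching functors

Let $R_\infty$ be a power series ring in $n\ge3f$ variables over the unrestricted framed deformation ring of $\bar\rho$ over $\mathcal O$. Let $R_\infty(\tau')$ be its quotient attached to a tame type $\tau'$. A *patching functor* is an exact $\mathcal O$-linear functor $M_\infty$ from finite $\mathcal O[\mathrm G]$-modules to finite $R_\infty$-modules with the following properties.

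**(P1)** For a lattice $L\subset\sigma(\tau')$, the module $M_\infty(L)$ is zero or MCM over $R_\infty(\tau')$, of generic rank at most one.

**(P2)** For a Serre weight $\kappa$, the module $M_\infty(\kappa)$ is zero or Cohen–Macaulay of dimension $9\#\mathcal S+3f+n$.

If $\tau'$ is $6$-generic and $R^{\tau'}\neq0$, then $R_\infty(\tau')$ is Cohen–Macaulay with regular generic fibre and reduced special fibre. It is therefore a normal domain. By (P1), the cycle of $M_\infty(L\otimes\mathbb F)$ is either zero or the sum of all components of the special fibre.

### 3.2. Types and triangles

The alcoves of $\mathrm{SL}_3$ tile the plane by triangles. Let $T_0$ be the base triangle. The triangle $\tilde yT_0$, for $\tilde y$ in the affine Weyl group $W_a$, has length $\ell(\tilde y)$, and it is *admissible* if $\tilde y$ is $(1,0,-1)$-admissible. The *mirror vertices* of a triangle are the reflections of its vertices in the opposite sides. Put
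$$\Sigma(T)=\{(e,0),(e,1): e\text{ a vertex of }T\}\cup\{(e,0):e\text{ a mirror vertex of }T\}.$$

Write $\bar\rho$ on inertia as $\bar\tau(s,\mu)$, with a $10$-generic presentation. For $\tilde y=t_\chi y\in W_a^{\mathcal J}$ and $T=(\tilde y_jT_0)_j$, put
$$\tau_T=\tau\big(sy,\ \mu+s\chi-(1,1,1)\big).$$
Call $T$ *close* if each $T_j$ is admissible or shares a side with an admissible triangle. Then $\chi$ pairs with each coroot to at most $4$, so $\tau_T$ is $6$-generic. We use two facts.

**(W1)** There are Serre weights $F_\kappa$, depending on the label $\kappa$ but not on $T$, such that for close $T$ the reduction of $\sigma(\tau_T)$ is multiplicity free with constituents $F_\kappa$, $\kappa\in\prod_j\Sigma(T_j)$.

This is Jantzen's generic decomposition pattern for $\mathrm{GL}_3$ [Her09, Appendix, Theorem 3.4]; see also [LLLM23, §2.3]. In the terminology of [LLLM23, §2.2], $F_{(e,a)}$ has lowest alcove presentation $(\tilde x,\mu+se)$. Here $\tilde x_j\in t_{-e_j}W_a$ takes the base alcove to the lower restricted alcove if $a_j=0$, and to the upper one if $a_j=1$.

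**(W2)** Every $6$-generic type with nonzero deformation ring is $\tau_T$ for an admissible $T$. If $T$ is close and $R^{\tau_T}\ne0$, then $T$ is admissible and the $\ell_j$ are the lengths of the $T_j$. See [LLL19, §3.2] and [LLLM23, §§2.4, 5.5].

Let $e_i$ and $e_i'$ be the vertices and mirror vertices of $T_0$. Let $W^?$ consist of the nine labels
$$\alpha_i=(e_i,0),\qquad\beta_i=(e_i',1),\qquad\gamma_i=(e_i,1).$$
The triangles $T$ with $(e,1)\in\Sigma(T)$ form the hexagon around $e$. Those with $(e,0)\in\Sigma(T)$ form the six-pointed star around $e$. The $25$ admissible triangles fill the union of the stars around the $e_i$ and the hexagons around the $e_i'$. The only stars and hexagons in this region are those of the labels in $W^?$.

For admissible $T$ of length at least two, the sets $\Sigma(T)\cap W^?$ are the following, where $\{i,k,l\}=\{1,2,3\}$.

| length of $T$ | $\Sigma(T)\cap W^?$ |
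|---|---|
| $4$ | $\{\alpha_i\}$, $\{\beta_i\}$ |
| $3$ | $\{\alpha_i,\beta_k\}$, $\{\alpha_i,\gamma_i\}$ |
| $2$ | $\{\alpha_i,\gamma_i,\beta_k,\alpha_l\}$ |

A *box* is a product over $\mathcal J$ of sets from this table.

**Lemma 3.2.1.** *The indicator functions of boxes span all functions $(W^?)^{\mathcal J}\to\mathbb Q$. A function whose mean on every box is $0$ or $1$ is constant.*

*Proof.* The first assertion is clear from the table. For the second, let $m$ be such a function, and suppose first that $f=1$. The sets $\{\alpha_i\}$, $\{\beta_k\}$ and $\{\alpha_i,\beta_k\}$ show that $m$ takes a single value $\varepsilon\in\{0,1\}$ on all $\alpha_i$ and $\beta_i$. Then
$$m(\gamma_i)+\varepsilon\in\{0,2\},\qquad m(\gamma_i)+3\varepsilon\in\{0,4\},$$
which forces $m(\gamma_i)=\varepsilon$.

In general, average over all factors of a box but one and apply the case $f=1$. This shows that the mean does not change when one factor changes. So all boxes have the same mean, and the first assertion finishes the proof. ∎

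### 3.3. Locality of supports

**Proposition 3.3.1.** *Let $\tau$ be $6$-generic, and suppose that $M_\infty$ is nonzero on lattices in $\sigma(\tau)$. Then $\Gamma$ can be identified with a set of constituents of the reduction of $\sigma(\tau)$, in such a way that $M_\infty(\kappa)$ has support $C_\kappa$ for $\kappa\in\Gamma$ and vanishes for the other constituents. The identification depends only on $\bar\rho$ and $\tau$.*

*Proof.* Let $T$ be admissible and let $\kappa\in\prod\Sigma(T_j)$ have $\kappa_j\notin W^?$ for some $j$. The star or hexagon of $\kappa_j$ contains both admissible and inadmissible triangles. So we can change $T_j$ to obtain a close inadmissible $T'$ with $\kappa\in\prod\Sigma(T'_j)$. By (W1) and (W2), $M_\infty(F_\kappa)=0$.

For $\kappa\in(W^?)^{\mathcal J}$, let $\mathcal Z(\kappa)$ be the cycle of $M_\infty(F_\kappa)$ and let $m(\kappa)$ be the sum of its multiplicities. If $B$ is the box attached to $T$, then §3.1 gives
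$$\sum_{\kappa\in B}\mathcal Z(\kappa)=0\quad\text{or}\quad\sum_{\kappa\in B}\mathcal Z(\kappa)=[\operatorname{Spec}R_\infty(\tau_T)\otimes\mathbb F].$$
By Theorem 2.1.1(4), a nonzero cycle of the second kind has $\#B$ components. So the mean of $m$ on $B$ is $0$ or $1$, and $m$ is constant by Lemma 3.2.1. Our hypothesis and (W2) show that $m\neq0$, so $m=1$.

Hence each $\mathcal Z(\kappa)$ is a single component, and the second alternative holds for every box. By Lemma 3.2.1 these equations determine the $\mathcal Z(\kappa)$, and their right-hand sides come from the local deformation rings. Finally, the cycles of the constituents of $\sigma(\tau)$ add up to $[\overline X]$, so each component of $\overline X$ occurs exactly once. ∎

## 4. Lattices and duality

This section contains the main argument. We describe lattices by integer functions in §4.1, extend the patching functor to height functions in §4.2, and prove freeness in §4.3.

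Keep the hypotheses of Proposition 3.3.1, and let $R$ be as in Theorem 2.1.1, so that $R_\infty(\tau)=R\otimes_{\mathcal O_0}\mathcal O$. Let $V$ be a model of $\sigma(\tau)$ over $E_0$, and let $\mathrm{JH}$ be the set of constituents of its reduction, each of which has multiplicity one. A *lattice* now means a $\mathrm G$-stable $\mathcal O_0$-lattice in $V$.

### 4.1. Transposition

**Lemma 4.1.1.** *One can attach to each lattice $L$ a function $\psi_L:\mathrm{JH}\to\mathbb Z$, with $\psi_L(o)$ even, so that:*

1. *$\psi_{L'}(\kappa)-\psi_L(\kappa)=2[L/L':\kappa]$ for $L'\subset L$;*
2. *$\psi_{L+L'}=\min(\psi_L,\psi_{L'})$ and $\psi_{L\cap L'}=\max(\psi_L,\psi_{L'})$;*
3. *each $-\psi_L$ is attached to a lattice.*

*Proof.* Every element of $\mathrm G$ is conjugate to its transpose. So the dual of a representation, twisted by $g\mapsto{}^tg^{-1}$, has the same ordinary or Brauer character as the original. In particular, $V$ has a nondegenerate bilinear form with $\langle gx,y\rangle=\langle x,{}^tg\,y\rangle$.

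Let $L^\dagger$ be the dual lattice and put $\psi_L(\kappa)=[L^\dagger/L:\kappa]$. This is read as a difference of multiplicities when $L\not\subset L^\dagger$. Scaling the form makes $\psi_L(o)$ even. The modules $L'^\dagger/L^\dagger$ and $L/L'$ have the same constituents, which gives (1). By (1), $\psi_{L^\dagger}=\psi_L-2\psi_L$, which gives (3).

Let $P_\kappa$ be the projective cover of $\kappa$ over $\mathcal O_0[\mathrm G]$. The functor $\operatorname{Hom}_{\mathrm G}(P_\kappa,-)$ is exact, and by multiplicity one it takes lattices to lattices in a line. This gives (2). ∎

All the $\psi_L$ are congruent modulo $2$, and $\psi_{pL}=\psi_L+2$. Define
$$\delta(\kappa,\kappa')=\max_L\big(\psi_L(\kappa)-\psi_L(\kappa')\big).$$
This is symmetric by (3). It is positive for $\kappa\ne\kappa'$, since there are lattices $L'\subset L$ with $L/L'\cong\kappa$.

**Lemma 4.1.2.** *Let $J\subset\mathrm{JH}$. Let $\phi:J\to\mathbb Z$ be congruent to the $\psi_L$ modulo $2$ and satisfy $|\phi(\kappa)-\phi(\kappa')|\le\delta(\kappa,\kappa')$. Then $\phi=\psi_L|_J$ for some $L$.*

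*Proof.* For $\kappa,\kappa'\in J$, choose a lattice whose function $\psi_{\kappa\kappa'}$ equals $\phi$ at $\kappa$ and is at least $\phi$ at $\kappa'$. Then $\min_\kappa\max_{\kappa'}\psi_{\kappa\kappa'}$ comes from a lattice and agrees with $\phi$ on $J$. ∎

### 4.2. Height functions

Put $M(-)=M_\infty(-\otimes_{\mathcal O_0}\mathcal O)$, viewed as a functor to $R$-modules. Each $M(L)$ is MCM, hence reflexive.

For $\kappa\in\Gamma$, the module $M(\kappa)$ is MCM over the reduced ring $R/p$ and has support $C_\kappa$. It is therefore an MCM module over the regular ring $\mathcal O_{C_\kappa}$, and so it is free over that ring, as in [Dia97].

The local ring of $X$ at the generic point of $C_\kappa$ has uniformizer $p$. Localizing there and using exactness, we find
$$M(L')=M(L)\Big(-\sum_{\kappa\in\Gamma}[L/L':\kappa]\,C_\kappa\Big)\qquad(L'\subset L).\tag{4.1}$$

**Lemma 4.2.1.** *If $\kappa,\kappa'\in\Gamma$ are adjacent, then $\delta(\kappa,\kappa')=1$. If $d(\kappa,\kappa')=2$, then $\delta(\kappa,\kappa')\ge2$.*

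*Proof.* Suppose that $\kappa,\kappa'$ are adjacent and that $\psi_L(\kappa')<k<\psi_L(\kappa)$ for an integer $k$. Choose $L'$ with $\psi_{L'}=2k-\psi_L$, and put $N=M(L+L')$. By (4.1),
$$M(L)\subset N(-C_\kappa),\qquad M(L')\subset N(-C_{\kappa'}).$$
By exactness, these two submodules generate $N$. But $C_\kappa$ and $C_{\kappa'}$ share a point of codimension two in $X$, and there both are Cartier divisors. This contradicts Nakayama's lemma.

So each $\psi_L$ changes parity along every edge. At distance two, $\delta$ is therefore even and positive. ∎

A *height function* is a function $\phi:\Gamma\to\mathbb Z$ that is even at $o$ and changes by $\pm1$ along each edge. By Lemma 4.2.1, the $\psi_L$ restrict to height functions. In particular $\Gamma$ is bipartite, so $\pm d(o,\cdot)$ are height functions too. Define
$$M_\phi=M(L)\Big(\sum_{\kappa\in\Gamma}\tfrac12\big(\psi_L(\kappa)-\phi(\kappa)\big)C_\kappa\Big).$$
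By (4.1) this does not depend on $L$, and $M_{\psi_L}=M(L)$. If $\kappa$ is a local minimum of $\phi$, then raising $\phi(\kappa)$ by $2$ gives a height function, whose module is $M_\phi(-C_\kappa)$.

**Proposition 4.2.2.** *Let $\phi$ be a height function. Then $M_\phi$ is MCM. If $\kappa$ is a local minimum of $\phi$, then $Q=M_\phi/M_\phi(-C_\kappa)$ is free over $\mathcal O_{C_\kappa}$.*

*Proof.* Let $Y$ be the union of the intersections of pairs of components at distance at least three, and put $U=X\setminus Y$. By Theorem 2.1.1(2), $Y$ has codimension at least three in $\overline X$, and at least four in $X$.

*Step 1: the statements hold locally on $U$.* The components through a point $x\in U$ are at distance at most two from each other. By Lemmas 4.2.1 and 4.1.2, every height function agrees on them with some $\psi_L$.

Thus at $x$ the inclusion $M_\phi(-C_\kappa)\subset M_\phi$ is $M(L')\subset M(L)$ for some lattices $L,L'$. Replacing $L'$ by $L\cap L'$, we may assume that $L'\subset L$. By exactness, $Q_x\cong M(\kappa)_x$. So $M_\phi$ is MCM on $U$, and $Q$ is a vector bundle on $C_\kappa\cap U$.

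*Step 2: this bundle is trivial.* Choose a lattice $L$ with quotient $\kappa$, and write $M_\phi=M(L)(D)$. On the regular locus of $X$ the divisor $D$ is Cartier, and there (4.1) gives $Q\cong M(\kappa)\otimes\mathcal O(D)$. That locus omits only a subset of codimension at least two in $C_\kappa$. Since $C_\kappa$ is regular and local, $Q$ is trivial off this subset, and hence on $C_\kappa\cap U$.

As $Y\cap C_\kappa$ has codimension at least three in $C_\kappa$, it follows that $H^0(U,Q)$ is free over $\mathcal O_{C_\kappa}$ and that $H^1(U,Q)=0$.

*Step 3: $H^1(U,M_\phi)=0$.* Raise the values of $\phi$ by $2$, one vertex at a time, in increasing order of $\phi$. Each vertex is a local minimum when it is raised. This filters $M_\phi/pM_\phi$ by modules of the same form as $Q$. By Step 2, multiplication by $p$ is surjective on $H^1(U,M_\phi)=H^2_Y(M_\phi)$.

Grothendieck's finiteness theorem [SGA2, VIII, 2.3] says that, for a finite module that is MCM off $Y$, the groups $H^i_Y$ are finitely generated for $i<\operatorname{codim}Y$. So $H^1(U,M_\phi)=0$ by Nakayama's lemma.

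*Step 4: conclusion.* Apply Step 3 to the raised height function, and take sections over $U$. Since the modules are reflexive, we obtain an exact sequence
$$0\to M_\phi(-C_\kappa)\to M_\phi\to H^0(U,Q)\to0 .$$
Hence $Q=H^0(U,Q)$ is free. The filtration in Step 3 now shows that $M_\phi/pM_\phi$ is MCM over $R/p$, so $M_\phi$ is MCM. ∎

### 4.3. Freeness

**Theorem 4.3.1.** *The module $P=M_{d(o,\cdot)}$ is free over $R$.*

*Proof.* Put $C=C_o$ and $P^*=\operatorname{Hom}_R(P,R)$. The vertex $o$ is a local minimum of $d(o,\cdot)$, so $P/P(-C)$ is free over $\mathcal O_C$ by Proposition 4.2.2.

Next, $M_{-d(o,\cdot)}=P(\Delta)$. Lowering the value of $-d(o,\cdot)$ at $o$ by $2$ gives a height function with a local minimum at $o$. By the same proposition, there is an exact sequence
$$0\to P(\Delta)\to P(\Delta+C)\to Q\to0$$
in which $P(\Delta+C)$ is MCM and $Q$ is free over $\mathcal O_C$. Apply $\operatorname{Hom}_R(-,\omega_R)$. Since $\omega_R\cong R(\Delta)$, and since $\operatorname{Ext}^1_R(-,\omega_R)$ kills MCM modules [BH, §3.3], we obtain
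$$0\to P^*(-C)\to P^*\to\operatorname{Ext}^1_R(Q,\omega_R)\to0 .$$
Now $\operatorname{Ext}^1_R(\mathcal O_C,\omega_R)=\omega_C\cong\mathcal O_C$. So $P^*/P^*(-C)$ is also free over $\mathcal O_C$.

Evaluation induces a pairing between these two free $\mathcal O_C$-modules. At a point of codimension at most one in $C$, the ring $R$ is regular. There $P$ is free, so the pairing is perfect. Its determinant is therefore a unit.

Let $k$ be the rank of $P$. Lifting dual bases to $P$ and $P^*$ gives maps $R^k\to P\to R^k$ whose composite is invertible. As $P$ is torsion free of rank $k$, it is free. ∎

## 5. Breuil's conjecture

In this section we deduce Theorem 1.1.1, with a formula for the lattice.

### 5.1. The global application

Return to the setting of §1.1. Taylor–Wiles–Kisin patching gives a patching functor $M_\infty$ for $\bar\rho$ ([CEG+16, §§2, 4], [Le18, §4], [LLLM18, Proposition 7.15]). We may add variables to arrange $n\geq 3f$. The same construction gives the following; see [CEG+16, Corollary 2.11].

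**(P3)** The representation $r$ defines a homomorphism $R_\infty(\tau)\to\mathcal O$ that extends the point $\rho:R^\tau\to\mathcal O$. Functorially in the lattice $L$,
$$\operatorname{Hom}_{\mathrm G}(L,\sigma(\tau)^0)\cong\operatorname{Hom}_{R_\infty}(M(L),\mathcal O).$$

In particular $M(L)\neq0$, so §§3–4 apply. View the $C_\kappa$ as divisors of the normal ring $R^\tau$, and define fractional ideals
$$I_L=R^\tau\Big(\sum_{\kappa\in\Gamma}\tfrac12\big(d(o,\kappa)-\psi_L(\kappa)\big)C_\kappa\Big)\subset R^\tau[1/p].$$
By Theorem 2.1.1 and Proposition 3.3.1, they are constructed from $\bar\rho$ and $\tau$ alone. Let $I_L(\rho)\subset E$ be the fractional ideal of $\mathcal O$ generated by the image of $I_L$ under $\rho$.

**Theorem 5.1.1.** *Under the hypotheses of Theorem 1.1.1, the lattice $\sigma(\tau)^0$ is homothetic to*
$$\sum_L I_L(\rho)^{-1}L\ \subset\ V\otimes_{E_0}E .$$
*In particular, its homothety class is determined by $\rho$.*

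*Proof.* By Theorem 4.3.1, $P$ is free. Its twist by a divisor is therefore its product with the corresponding fractional ideal, so $M(L)=I_LP$ inside $P[1/p]$.

An $R_\infty$-linear map $u:P[1/p]\to E$ takes $I_LP$ onto $I_L(\rho)\,u(P)$. Hence
$$\operatorname{Hom}_{R_\infty}(M(L),\mathcal O)=I_L(\rho)^{-1}\operatorname{Hom}_{R_\infty}(P,\mathcal O).$$
By (P3) and multiplicity one, there is $c\in E^\times$, independent of $L$, such that
$$\{x\in E: xL\subset\sigma(\tau)^0\}=c\,I_L(\rho)^{-1}.$$

Finally, $\sigma(\tau)^0$ is the sum of the images of the maps $P_\kappa\to\sigma(\tau)^0$. The space $\operatorname{Hom}_{\mathrm G}(P_\kappa,V)$ is at most one-dimensional over $E_0$, so each nonzero image has the form $xL$. Thus $\sigma(\tau)^0=c\sum_LI_L(\rho)^{-1}L$. ∎

**Remark 5.1.2.** As in [LLLM20], it is enough to assume that $\bar r$, rather than $r$, is automorphic at the minimal level. In that case $M_\infty(\kappa)\ne0$ for some Serre weight $\kappa$. By [Enn19, Theorem 8] and [LLL19, Proposition 3.3.2], $\kappa$ occurs in a $7$-generic type. The proof of Proposition 3.3.1 then gives $m=1$. Since $\Sigma(T)$ meets $W^?$ for every admissible triangle $T$, the module $M(L)$ is nonzero. It therefore has full support on $R$, and $r$ is automorphic.
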